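\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\Xad}{\Xi^{\rm ad}}
\newcommand{\Gopt}{\Gamma^{\rm opt}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]

\begin{document}

\title{Mean field games with control on the acceleration:\\ general initial distributions and nonsmooth state constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the existence of relaxed equilibria for deterministic mean field games in which each agent pays the $p$-th power of its acceleration and must keep its position in a closed subset of $\R^n$. The dimension and the exponent $p>1$ are arbitrary, and the only requirement on the initial distribution is that almost every agent has a trajectory of finite cost. For every closed set, there is an equilibrium in which almost all trajectories are optimal. All the trajectories in its support are optimal if the set is the closure of a Lipschitz domain which is convex, polyhedral or planar, or whose Lipschitz constant is at most one. This includes every $C^1$ domain. The constant one is sharp in each dimension $n\ge3$: above it, equilibria with the latter property may fail to exist.
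\end{abstract}

\section{Introduction}

Mean field games (MFGs) were introduced by Lasry and Lions \cite{LL} to describe Nash equilibria among a very large number of small agents. When the dynamics is deterministic and the state is constrained, mass may concentrate on the boundary, and the usual system of PDEs becomes delicate. Cannarsa and Capuani \cite{CC} therefore looked for relaxed equilibria, which are probability measures on trajectories, and obtained them in $C^2$ domains for agents controlling their velocity. See \cite{GMS} for an extension to nonsmooth domains.

If the control is the acceleration, an agent heading for a nearby wall must brake hard. The value function is then neither continuous nor locally bounded, and the optimal trajectories do not form a compact set. This problem was studied by Achdou, Mannucci, Marchi and Tchou \cite{AMMT}. In bounded $C^2$ domains and in convex polygons, they found equilibria when the initial distribution $m_0$ is supported in a suitable compact set, on which the value function is continuous. They removed this restriction in an interval, for a quadratic cost of the acceleration and under a sign condition on the running cost at the endpoints.

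To our knowledge, the best result to date is due to Achdou \cite[Theorem 5.2]{A}. It allows any $m_0$ carried by the admissible states in two cases: an interval, with any exponent $p>1$; and a bounded convex domain of class $C^3$, with $p=2$. The proof rests on sharp asymptotics for the cost of braking in dimension one. Nonconvex domains, exponents $p\ne2$ in dimension $n>1$, and domains with corners are not covered.

\subsection{Our program}

Following the terminology of \cite{M}, we call an equilibrium \emph{weak} if almost every trajectory is optimal, and \emph{strong} if every trajectory in its support is optimal. The equilibria in \cite{CC,AMMT,A} are strong. Let $1<p<\infty$, and let $m_0$ be any probability measure carried by the states from which some trajectory has a finite cost. We prove the following.
\begin{enumerate}
\item A weak equilibrium exists for every closed constraint set (Theorem \ref{th:weak}).
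\item A strong equilibrium exists in every domain whose boundary is locally the graph of a $1$-Lipschitz function, hence in every $C^1$ domain. It also exists in every convex domain, and in every Lipschitz domain which is semiconvex, polyhedral or planar (Theorem \ref{th:strong}).
\item For every $n\ge3$ and $L>1$, there is a game without any strong equilibrium in a bounded domain of $\R^n$ with Lipschitz constant at most $L$ (Theorem \ref{th:counter}). In the plane, the same may happen at a cusp (Remark \ref{rem:cusp}).
\end{enumerate}
The second statement contains the existence theorems of \cite{AMMT,A} recalled above.

\paragraph{The role of the initial distribution}
All the measures in the fixed point argument have the same initial marginal, so no continuity with respect to the initial state is needed for weak equilibria. This principle is classical for games with a continuum of players, see Balder \cite{B91,B02}, and Theorem \ref{th:weak} adapts it to the present setting. See also \cite{MPS} for potential games with a bounded value. Here the value need not even be $m_0$-integrable, and we subtract it from the cost.

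\paragraph{The role of the geometry}
The main work is to show that limits of optimal trajectories are optimal. We do not estimate the cost of braking. We prove instead that, in any Lipschitz domain, such a limit is optimal unless its energy is infinite near the initial time. We then describe the singular part of its acceleration by a measure, the reaction of the wall, and use the geometry to show that this part belongs to $L^p$. Several tools are borrowed: inward perturbations of trajectories as in \cite{S}, a penalization in the spirit of Ekeland's principle \cite{E}, hole filling \cite{W}, and the measure-valued multipliers of fourth order obstacle problems, see e.g.\ \cite{DMOY}.

\subsection{Organization of the paper}

Section \ref{sec:oc} establishes the closed graph property for the optimal control problem. Section \ref{sec:mfg} contains the two existence theorems. The counterexamples are constructed in Section \ref{sec:counter}.

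\section{State constrained optimal control problems in a Lipschitz domain of $\R^n$}\label{sec:oc}

\subsection{Setting and notation}

Fix $T>0$ and $1<p<\infty$, and set $p'=p/(p-1)$. The maps $j(y)=|y|^{p-2}y$ and $j_*(y)=|y|^{p'-2}y$ are inverse to each other. Given a nonempty closed set $K\subset\R^n$, not necessarily bounded, let
\[
\Xi=K\times\R^n,\qquad \Gamma=\{\xi\in C^1([0,T];\R^n):\ \xi([0,T])\subset K\}.
\]
With the $C^1$ distance, $\Gamma$ is a Polish space. We write $e_t(\xi)=(\xi(t),\xi'(t))$ and $\Gamma[x,v]=e_0^{-1}(x,v)$. The energy of $\xi\in\Gamma$ is $E(\xi)=\frac1p\int_0^T|\xi''|^p$ if $\xi\in W^{2,p}$, and $+\infty$ otherwise. Its cost is
\[
J(\xi)=E(\xi)+\Phi(\xi),\qquad \Phi(\xi)=\int_0^T\ell(\xi(s),\xi'(s),s)\,ds+g(\xi(T),\xi'(T)).
\]

\begin{assumption}\label{as:cost}
The functions $\ell:\Xi\times[0,T]\to\R$ and $g:\Xi\to\R$ are continuous and bounded from below.
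\end{assumption}

Thus $\Phi$ is continuous, bounded from below, and bounded on bounded subsets of $\Gamma$. Set
\[
u(x,v)=\inf_{\Gamma[x,v]}J,\qquad \Gopt[x,v]=\{\xi\in\Gamma[x,v]:J(\xi)=u(x,v)\},\qquad \Xad=\{u<+\infty\}.
\]
The set $\Xad$ depends neither on $\ell$ nor on $g$. The energy is lower semicontinuous, and the sets $\{E\le k,\ |e_0|\le k\}$ are compact in $\Gamma$. Hence $u$ is lower semicontinuous, and $\Gopt[x,v]\neq\emptyset$ for $(x,v)\in\Xad$.

If $K$ is the closure of a bounded $C^2$ domain, then $\Xad=e_0(\Gamma)$, and this set consists of all the states except the boundary ones with an outward velocity. Indeed, the proof of \cite[Lemma 2.1]{AMMT} provides a trajectory with bounded acceleration from each of these states.

\begin{definition}
A domain $\Omega\subset\R^n$ is \emph{Lipschitz} if, near each point of $\partial\Omega$ and in suitable orthonormal coordinates $y=(\hat y,y_n)$, it coincides with $\{y_n>h(\hat y)\}$ for a Lipschitz function $h$. It is \emph{$L$-Lipschitz} if $h$ can always be chosen with Lipschitz constant at most $L$. It is \emph{semiconvex} if $h$ can always be chosen so that $h+C_0|\cdot|^2$ is convex near the point considered, for some $C_0\ge0$.
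\end{definition}

\begin{assumption}\label{as:geo}
$K=\overline\Omega$, where $\Omega$ is a Lipschitz domain with one of the following properties:
\begin{itemize}
\item[(a)] $\Omega$ is $1$-Lipschitz (for instance, $\partial\Omega$ is $C^1$, or $n=1$);
\item[(b)] $\Omega$ is semiconvex (for instance, convex);
\item[(c)] $K$ is a finite union of convex polyhedra;
\item[(d)] $n=2$.
\end{itemize}
\end{assumption}

\subsection{Closed graph properties}

\begin{theorem}\label{th:cg}
Let $K$ be the closure of a Lipschitz domain $\Omega$, and let Assumption \ref{as:cost} hold. Let $(x_i,v_i)\in\Xad$ and $\xi_i\in\Gopt[x_i,v_i]$. Suppose that $\xi_i\to\xi$ in $\Gamma$ and that $(x,v)=e_0(\xi)\in\Xad$.
\begin{enumerate}
\item If $E(\xi)<\infty$, then $\xi\in\Gopt[x,v]$.
\item If $v=0$, or if Assumption \ref{as:geo} holds, then $E(\xi)<\infty$ and $\xi\in\Gopt[x,v]$.
\end{enumerate}
\end{theorem}

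No bound on $E(\xi_i)$ is assumed. The proof is split into Lemmas \ref{lem:mult}--\ref{lem:geo}, in which the hypotheses of the theorem are in force.

\paragraph{Notation}
Fix $\bar\xi\in\Gopt[x,v]$. If $x\in\partial\Omega$, choose an open ball $U=B(x,\rho)$ in which $\Omega$ coincides with $\{y_n>h(\hat y)\}$. Let $L>0$ be a Lipschitz constant of $h$, and let $\nu$ be the last vector of the basis. In case (a) we take $L=1$. In case (b) we arrange that $h+C_0|\cdot|^2$ is convex on the projection of $U$. If $x\in\Omega$, we take $U\subset\Omega$, any coordinates, and $L=1$. Consider the convex cone $\cC$ and its dual $\cC^*$,
\[
\cC=\{c:\ c_n\ge L|\hat c|\},\qquad \cC^*=\{c:\ |\hat c|\le Lc_n\},
\]
and set $\kappa=1+L$. Then $|c|\le\kappa\, c\cdot\nu$ for $c\in\cC^*$, and
\begin{gather}
y\in K\cap U,\quad c\in\cC,\quad y+c\in U\quad\Longrightarrow\quad y+c\in K,\label{eq:cone}\\
\dist(c,\cC)\le\lambda\quad\Longrightarrow\quad c+\kappa\lambda\nu\in\cC.\label{eq:push}
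\end{gather}
In \eqref{eq:cone}, $y+c\in\Omega$ if $c$ is interior to $\cC$. Finally, let $\theta=\min(1,p-1)$. Constants denoted by $C$ may depend on all the fixed objects, but not on $i$, nor on the parameters $t$ and $\delta$ used below.

\medskip

The first lemma describes the acceleration of $\xi$ near $t=0$. Since $\Phi$ is only continuous, we write optimality conditions for auxiliary trajectories $\zeta_i$ rather than for $\xi_i$.

\begin{lemma}\label{lem:mult}
After extraction of a subsequence, there exist $\tau\in(0,T/2)$, trajectories $\zeta_i$ converging in $\Gamma$ to some $\zeta\in\Gamma[x,v]$, a Radon measure $\sigma\ge0$ on $(0,2\tau)$, a Borel map $N:(0,2\tau)\to\cC^*$ with $N\cdot\nu=1$, and $f\in L^p(0,\tau)$ with $f\ge1+|\bar\xi''|$, such that the following holds. For $0<t\le\tau$, set
\[
Q(t)=\int_{(t,\tau)}(s-t)N(s)\,d\sigma(s),\qquad q=Q\cdot\nu,\qquad a=q^{p'-1},\qquad A(t)=1+\|a\|_{L^p(t,\tau)}.
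\]
\begin{enumerate}
\item The curves $\xi_i,\xi,\zeta_i,\zeta,\bar\xi$ map $[0,2\tau]$ into $B(x,\rho/2)$.
\item We have $a\in L^1(0,\tau)$ and $\xi,\zeta\in W^{2,1}(0,\tau)$. For every $\epsilon>0$, almost everywhere in $(0,\tau)$,
\begin{equation}\label{eq:acc}
|\xi''-\bar\xi''-j_*(Q)|+|\zeta''-j_*(Q)|\le f+f^\theta a^{1-\theta}\le\epsilon a+C_\epsilon f.
\end{equation}
\item For $0<t<\tau$,
\begin{equation}\label{eq:loc}
\limsup_{i\to\infty}\|\xi_i''\|_{L^p(t,\tau)}\le CA(t).
\end{equation}
\item Say that $e\in\R^n$ is \emph{free at $t$} if there are a neighborhood $I$ of $t$, $\lambda_0>0$ and $i_0$ such that $\zeta_i(s)+\lambda e\in K$ for all $s\in I$, $\lambda\in[0,\lambda_0]$ and $i\ge i_0$. For $\sigma$-a.e.\ $t$, every $e$ which is free at $t$ satisfies $N(t)\cdot e\ge0$.
\end{enumerate}
\end{lemma}

It follows from the definitions that $q$ and $a$ are nonincreasing and that $Q$ takes its values in $\cC^*$. In particular,
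\begin{equation}\label{eq:Qa}
a\le|j_*(Q)|\le\kappa^{p'-1}a,\qquad j_*(Q)\cdot\nu\ge a/\kappa.
\end{equation}
Together with \eqref{eq:acc}, this gives
\begin{equation}\label{eq:equiv}
a\le C(|\xi''|+f),\qquad |\xi''|+|\zeta''|\le C(a+f).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:mult}]
\textbf{Step 1: penalization.} The sets
\[
X_i=\{\gamma\in\Gamma[x_i,v_i]\cap W^{2,p}:\ \|\gamma''-\xi_i''\|_{L^p(0,T)}\le1\}
\]
are uniformly bounded in $C^1$, so $|\Phi|\le M_1$ on their union, for some $M_1$. Let $k=2pM_1+1$. By the direct method, $E(\gamma)+\frac kp\|\gamma''-\xi_i''\|_{L^p}^p$ has a minimizer $\zeta_i$ in $X_i$. Set $r_i=\zeta_i''-\xi_i''$. The minimality of $\zeta_i$ and the optimality of $\xi_i$ give
\[
\tfrac kp\|r_i\|_{L^p}^p\le E(\xi_i)-E(\zeta_i)\le2M_1,
\]
hence $\|r_i\|_{L^p}<1$. Along a subsequence, $\zeta_i\to\zeta$ in $\Gamma$, with $\zeta\in\Gamma[x,v]$ and $\zeta-\xi\in W^{2,p}(0,T)$. Point 1 holds if $\tau$ is small and finitely many indices are discarded.

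Set $S_i=j(\zeta_i'')+kj(r_i)\in L^{p'}$. Suppose that $\zeta_i(s)+\lambda e\in K$ for $s$ in an open interval $I\subset(0,2\tau)$ and $0\le\lambda\le\lambda_0$. If $0\le\psi\in C_c^\infty(I)$, then $\zeta_i+\lambda\psi e\in X_i$ for small $\lambda>0$, so $\int\psi''S_i\cdot e\ge0$. In other words,
\begin{equation}\label{eq:convex}
S_i\cdot e\ \hbox{ is convex on } I.
\end{equation}
By \eqref{eq:cone}, this applies to $I=(0,2\tau)$ and every $e\in\cC$.

\medskip\noindent
\textbf{Step 2: local bounds.} Let $d(t)=\min(t,2\tau-t)$. Since $\cC$ contains a basis of $\R^n$, the elementary interior estimate for convex functions yields
\begin{equation}\label{eq:interior}
|S_i(t)|+d(t)|S_i'(t)|\le\frac C{d(t)}\int_{|s-t|<d(t)/2}|S_i(s)|\,ds\qquad\hbox{a.e. in }(0,2\tau).
\end{equation}
In this step, all other integrals are over $(0,2\tau)$. By \eqref{eq:interior}, $d^pS_i$ tends to $0$ at both endpoints, and Fubini's theorem gives $\int|(d^pS_i)'|\le C\int d^{p-1}|S_i|$. Young's inequality gives $|S_i|^{p'}\le C_1S_i\cdot\zeta_i''+C_2|r_i|^p$. We integrate by parts and use the uniform bound on $\zeta_i'$:
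\[
\int d^p|S_i|^{p'}\le C-C_1\int(d^pS_i)'\cdot\zeta_i'\le C+C\int d^{p-1}|S_i|\le C+C\Big(\int d^p|S_i|^{p'}\Big)^{1/p'}.
\]
The left side is finite, hence bounded uniformly in $i$. By \eqref{eq:interior}, a subsequence of $S_i$ converges locally uniformly in $(0,2\tau)$ to some $S$.

Since $S\cdot e$ is convex for all $e\in\cC$, the distribution $S''$ is a Radon measure with values in $\cC^*$. We write $S''=N\sigma$ with $\sigma=\nu\cdot S''$. If $e$ is free at $t$, then $S\cdot e$ is convex near $t$ by \eqref{eq:convex}. This proves point 4 at every Lebesgue point of $N$ with respect to $\sigma$.

\medskip\noindent
\textbf{Step 3: the acceleration.} For all $y,z\in\R^n$,
\[
|j_*(y+z)-j_*(y)|\le C\big(|j_*(z)|+|j_*(z)|^\theta|j_*(y)|^{1-\theta}\big).
\]
For $p\ge2$ this is the H\"older continuity of $j_*$, and for $p<2$ it follows from the mean value theorem. We apply it with $y=Q$ and $z=S_i-Q-kj(r_i)$, for which $j_*(y+z)=\zeta_i''$. The function $S-Q$ is affine on $(0,\tau)$, hence bounded. Setting $f_i=1+|r_i|$, we obtain, for each $t>0$ and all large $i$,
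\[
|\zeta_i''-j_*(Q)|\le C(f_i+f_i^\theta a^{1-\theta})\qquad\hbox{a.e. in }(t,\tau),
\]
with $C$ independent of $t$. This implies \eqref{eq:loc}. Along a subsequence, $f_i$ and $f_i^\theta$ converge weakly in $L^p(0,\tau)$ and $L^{p/\theta}(0,\tau)$ respectively. We pass to the weak limit and recall that $\zeta-\xi$ and $\bar\xi$ belong to $W^{2,p}$. This gives the first inequality in \eqref{eq:acc} for a suitable $f$. The second one is Young's inequality.

Finally, \eqref{eq:acc} and \eqref{eq:Qa} give $\zeta''\cdot\nu\ge a/(2\kappa)-Cf$. Since $\zeta'$ is bounded, $a\in L^1(0,\tau)$. Hence $\xi''$ and $\zeta''$ are integrable on $(0,\tau)$.
\end{proof}

\begin{lemma}\label{lem:glue}
If $a\in L^p(0,\tau)$, then $E(\xi)<\infty$ and $\xi\in\Gopt[x,v]$.
\end{lemma}

\begin{proof}
By \eqref{eq:equiv}, $\omega_\delta=\|\xi''\|_{L^p(0,2\delta)}+\|\bar\xi''\|_{L^p(0,2\delta)}$ tends to $0$ with $\delta$. On $[0,2\delta]$,
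\begin{equation}\label{eq:close}
|\xi-\bar\xi|+\delta|\xi'-\bar\xi'|\le C\delta^{1+1/p'}\omega_\delta.
\end{equation}
For small $\delta$, take smooth functions $\chi,\psi:[0,T]\to[0,1]$, whose derivatives of order $k=1,2$ are bounded by $C\delta^{-k}$, as follows: $\chi=0$ on $[0,4\delta/3]$ and $\chi=1$ on $[5\delta/3,T]$, while $\psi$ is supported in $(\delta,2\delta)$ and equals $1$ on $[4\delta/3,5\delta/3]$. Set
\[
\tilde\xi_i=(1-\chi)\xi_i+\chi\bar\xi+\kappa d_i\psi\nu,\qquad d_i=\max_{[\delta,2\delta]}|\xi_i-\bar\xi|.
\]
By \eqref{eq:push}, $\tilde\xi_i-\xi_i\in\cC$ on $[0,5\delta/3]$, and $\tilde\xi_i-\bar\xi\in\cC$ afterwards. By \eqref{eq:cone}, $\tilde\xi_i\in\Gamma[x_i,v_i]$ if $\delta$ is small and $i$ is large.

On $(\delta,2\delta)$ we have $\tilde\xi_i''=(1-\chi)\xi_i''+R_i$, where $\limsup_i\|R_i\|_{L^p(\delta,2\delta)}\le C\omega_\delta$ by \eqref{eq:close}. Moreover, $\limsup_i\|\xi_i''\|_{L^p(\delta,2\delta)}\le C$ by \eqref{eq:loc}. Therefore
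\[
\limsup_{i\to\infty}\int_\delta^{2\delta}\big(|\tilde\xi_i''|^p-|\xi_i''|^p\big)\le C\omega_\delta.
\]
In the inequality $J(\xi_i)\le J(\tilde\xi_i)$, the energies on $(0,\delta)$ are finite and equal, so they cancel. Let $\tilde\xi^\delta$ be the limit of $\tilde\xi_i$ in $\Gamma$. By lower semicontinuity, $\xi\in W^{2,p}(2\delta,T)$ and
\[
\frac1p\int_{2\delta}^T|\xi''|^p+\Phi(\xi)\le E(\bar\xi)+\Phi(\tilde\xi^\delta)+C\omega_\delta.
\]
By \eqref{eq:close}, $\tilde\xi^\delta\to\bar\xi$ in $\Gamma$ as $\delta\to0$. Hence $J(\xi)\le J(\bar\xi)=u(x,v)$.
\end{proof}

\subsection{Bounds on the acceleration near the initial time}

It remains to show that $a\in L^p$. When $L\le1$, we have $\cC^*\subset\cC$. The singular part of the acceleration then carries the agent into the safe region $\bar\xi+\cC$, where it may stop braking.

\begin{lemma}\label{lem:one}
If $L\le1$, then $a\in L^p(0,\tau)$.
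\end{lemma}

\begin{proof}
\textbf{Step 1: a competitor.} Let $D(t)=\int_0^t(f+f^\theta a^{1-\theta})$, which is positive and tends to $0$ with $t$. Since $j_*(Q)\in\cC^*\subset\cC$, integrating \eqref{eq:acc} gives
\begin{equation}\label{eq:dist}
\dist\big((\xi-\bar\xi)'(2t),\cC\big)\le D(2t),\qquad \dist\big((\xi-\bar\xi)(2t),\cC\big)\le2tD(2t).
\end{equation}
Fix a smooth $\chi:[0,T]\to[0,1]$, equal to $1$ on $[0,\tau/2]$ and to $0$ on $[\tau,T]$. For $t<\tau/4$, set $\lambda=6\kappa D(2t)/t$ and
\[
\tilde\xi_i(s)=\begin{cases}
\xi_i(s)+\frac\lambda2(s-t)_+^2\,\nu,&s\le2t,\\
\bar\xi(s)+\chi(s)\big(c_i^0+(s-2t)c_i^1\big),&s\ge2t,
\end{cases}
\]
where $c_i^0=(\xi_i-\bar\xi)(2t)+\frac12\lambda t^2\nu$ and $c_i^1=(\xi_i-\bar\xi)'(2t)+\lambda t\nu$. This curve is $C^1$. By \eqref{eq:dist} and \eqref{eq:push}, $c_i^0$ and $c_i^1$ belong to $\cC$ for large $i$.

There exists $t_1\in(0,\tau/4)$ such that, for each $t\le t_1$ and all large $i$, we have $|c_i^0|+\tau|c_i^1|+\tau\lambda t<\rho/2$. Then $\tilde\xi_i\in\Gamma[x_i,v_i]$ by \eqref{eq:cone}. Its $C^1$ norm and its energy on $(2t,T)$ are bounded independently of $t$ and $i$. The optimality of $\xi_i$ yields
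\[
\|\xi_i''\|^p_{L^p(t,T)}\le\big(\|\xi_i''\|_{L^p(t,2t)}+\lambda t^{1/p}\big)^p+C.
\]
Since $(y+z)^p\le(1+\epsilon^p)y^p+C_\epsilon z^p$ for $y,z\ge0$, we deduce that
\[
\|\xi_i''\|_{L^p(2t,T)}\le\epsilon\|\xi_i''\|_{L^p(t,2t)}+C_\epsilon(1+\lambda t^{1/p}).
\]
We let $i\to\infty$, use \eqref{eq:equiv} on the left and \eqref{eq:loc} on the right, and fix $\epsilon$ small:
\begin{equation}\label{eq:iter}
A(2t)\le\tfrac14A(t)+C\big(1+t^{-1/p'}D(2t)\big),\qquad 0<t\le t_1.
\end{equation}

\noindent
\textbf{Step 2: absorption.} Since $a$ is nonincreasing and integrable, $a(t)\le C/t$, and thus $A(t)\le Ct^{-1/p'}$. Hence, for $0<\delta<\tau$,
\[
M_\delta=\sup_{0<t\le\tau}\Big(\frac t{t+\delta}\Big)^{1/p'}A(t)
\]
is finite, and $M_\delta\ge1/2$. By monotonicity, $a(t)\le(2/t)^{1/p}A(t/2)\le2M_\delta(t+\delta)^{1/p'}/t$. H\"older's inequality gives $\int_0^tf\le Ct^{1/p'}$ and, since $(1-\theta)p<p-\theta$, also $\int_0^tf(s)^\theta s^{\theta-1}ds\le Ct^{\theta/p'}$. Therefore
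\[
D(t)\le CM_\delta^{1-\theta}(t+\delta)^{1/p'}.
\]
Multiplying \eqref{eq:iter} by $(2t/(2t+\delta))^{1/p'}$, which is at most $2(t/(t+\delta))^{1/p'}$, we obtain
\[
M_\delta\le\tfrac12M_\delta+CM_\delta^{1-\theta}+A(2t_1).
\]
As $\theta>0$, $M_\delta$ is bounded independently of $\delta$. Letting $\delta\to0$ shows that $A$ is bounded.
\end{proof}

For larger Lipschitz constants, we use that the reaction of the wall does almost no work in the frame moving with velocity $v$. Let $f^*$ be the nonincreasing rearrangement of $f$ on $(0,\tau)$, and set
\[
w(t)=\zeta(t)-x-tv,\qquad \bar w(t)=\bar\xi(t)-x-tv,\qquad b(t)=\int_0^ta,\qquad B(t)=\int_0^tf^*.
\]
The functions $b$ and $B$ are concave and nondecreasing, and $B(t)\ge\int_0^tf\ge t$. By \eqref{eq:equiv},
\begin{equation}\label{eq:w}
|\bar w(t)|\le tB(t),\qquad |w(t)|+t|w'(t)|\le Ct\big(b(t)+B(t)\big).
\end{equation}

\begin{lemma}\label{lem:work}
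Suppose that for every $\epsilon>0$ there exist $C_\epsilon$ and $t_\epsilon>0$ such that
\begin{equation}\label{eq:work}
N\cdot w'\le\epsilon b+C_\epsilon B\qquad\sigma\hbox{-a.e. in }(0,t_\epsilon).
\end{equation}
Then $a\in L^p(0,\tau)$.
\end{lemma}

\begin{proof}
Let $V(t)=\int_0^tj_*(Q)$. By \eqref{eq:acc}, $|V-w'|\le\epsilon b+C_\epsilon B$ for every $\epsilon>0$. Moreover, $N$ and $V$ are bounded and $B(t)\ge t$. Hence there is a constant $C_3$ such that
\begin{equation}\label{eq:NV}
N\cdot V\le\epsilon_0b+C_3B\quad\sigma\hbox{-a.e. in }(0,\tau),\qquad\hbox{where }\epsilon_0=\tfrac12\kappa^{-p'-1}.
\end{equation}
Fix $t\in(0,\tau)$. For an absolutely continuous $Z:[t,\tau]\to\R^n$, Fubini's theorem gives
\[
\mathcal W(Z):=\int_{(t,\tau)}(s-t)N\cdot Z\,d\sigma=Q(t)\cdot Z(t)+\int_t^\tau Z'(s)\cdot\big(Q(s)-(s-t)Q'(s)\big)\,ds.
\]
We integrate by parts, using $Q(\tau)=0$, and find
\begin{align*}
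\mathcal W(V)&=Q(t)\cdot V(t)+\Big(1+\frac1{p'}\Big)\int_t^\tau|Q|^{p'},\\
\mathcal W(b\nu)&=q(t)b(t)+\Big(1+\frac1{p'}\Big)\int_t^\tau q^{p'},\\
\mathcal W(B\nu)&\le q(t)B(t)+2\int_t^\tau f^*q.
\end{align*}
In the last line we also used $q'\le0$ and $(s-t)f^*(s)\le B(s)-B(t)$. Since $N\cdot\nu=1$ and $|Q|\ge q$, \eqref{eq:NV} implies
\[
Q(t)\cdot V(t)\le q(t)\big(\epsilon_0b(t)+C_3B(t)\big)-\frac12\int_t^\tau q^{p'}+2C_3\|f\|_{L^p}\Big(\int_t^\tau q^{p'}\Big)^{1/p'}.
\]

Suppose that $a\notin L^p$. Since $q^{p'}=a^p$, the last two terms have a negative sum for small $t$, and $Q(t)\ne0$. Multiplying by $|Q|^{p'-2}$, we get $V'\cdot V\le\kappa^{p'-1}a(\epsilon_0b+C_3B)$ near $0$. We integrate and use $|V|\ge b/\kappa$, which follows from \eqref{eq:Qa}:
\[
\frac{b^2}{2\kappa^2}\le\frac{|V|^2}2\le\frac{b^2}{4\kappa^2}+CbB.
\]
Thus $a(t)\le b(t)/t\le CB(t)/t$ near $0$. By Hardy's inequality, $B(t)/t$ belongs to $L^p(0,\tau)$. This is a contradiction.
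\end{proof}

\begin{lemma}\label{lem:geo}
Let $x\in\partial\Omega$. Condition \eqref{eq:work} holds if $v=0$, and in each of the cases (b), (c), (d) of Assumption \ref{as:geo}.
\end{lemma}

\begin{proof}
Throughout, $t$ is a time at which point 4 of Lemma \ref{lem:mult} holds. We claim that
\begin{equation}\label{eq:perp}
\zeta(t)\in\partial\Omega\qquad\hbox{and}\qquad N(t)\cdot w'(t)=-N(t)\cdot v.
\end{equation}
If $\zeta(t)\in\Omega$, then $-\nu$ is free at $t$, which contradicts $N\cdot\nu=1$. Next, let $\epsilon>0$. For $s$ near $t$, $\lambda\ge0$ small and $i$ large,
\[
\zeta_i(s)+\lambda\big(\pm\zeta'(t)+\kappa\epsilon\nu\big)=\zeta_i(s\pm\lambda)+\lambda(c+\kappa\epsilon\nu)\quad\hbox{with }|c|\le\epsilon.
\]
By \eqref{eq:cone} and \eqref{eq:push}, both vectors $\pm\zeta'(t)+\kappa\epsilon\nu$ are free at $t$. Letting $\epsilon\to0$ gives $N(t)\cdot\zeta'(t)=0$, which proves \eqref{eq:perp}. This settles the case $v=0$. From now on, $v\ne0$.

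\medskip\noindent
\textbf{Case (b).} Let $\varphi(y)=h(\hat y)-y_n$. For $y\in K\cap U$ and $\epsilon>0$, set
\[
e=y-\zeta(t)+\big(C_0|y-\zeta(t)|^2+\epsilon\big)\nu.
\]
If $z\in K$ is close to $\zeta(t)$, then $\varphi(z+e)\le-C_0|y-\zeta(t)|^2$. By semiconvexity, for $0\le\lambda\le1$,
\[
\varphi(z+\lambda e)\le(1-\lambda)\varphi(z)+\lambda\varphi(z+e)+C_0\lambda|y-\zeta(t)|^2\le0.
\]
So $e$ is free at $t$, and $N(t)\cdot(y-\zeta(t))\ge-C_0|y-\zeta(t)|^2$. Given $\Lambda>1$ and $t<\tau/\Lambda$, take $y=\bar\xi(\Lambda t)$. Then $y-\zeta(t)=(\Lambda-1)tv+\bar w(\Lambda t)-w(t)$, and \eqref{eq:perp} gives
\[
(\Lambda-1)t\,N(t)\cdot w'(t)\le\kappa|w(t)|+\kappa|\bar w(\Lambda t)|+C\Lambda^2t^2.
\]
By \eqref{eq:w} and $B(\Lambda t)\le\Lambda B(t)$, we get $N\cdot w'\le Cb/(\Lambda-1)+C_\Lambda B$, with $C$ independent of $\Lambda$. It suffices to take $\Lambda$ large.

\medskip\noindent
\textbf{Case (c).} The set $K$ is obtained from finitely many closed half-spaces by unions and intersections. For small $t>0$, the point $\zeta(t)=x+tv+o(t)$ lies on none of the bounding hyperplanes which are transversal to $v$. Hence $v$ and $-v$ are free at $t$, and $N\cdot w'=-N\cdot v=0$.

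\medskip\noindent
\textbf{Case (d).} By \eqref{eq:w}, it suffices to prove that $b(t)\le CB(t)$ for small $t$. This is clear if $q$ is bounded, so suppose that $q(0^+)=+\infty$. Then $\sigma$ charges every interval $(0,\delta)$. By \eqref{eq:perp}, $N(t)\cdot v\to0$ as $t\to0$, whereas $N\cdot\nu=1$. Hence $(v,\nu)$ is a basis of $\R^2$, and $N(t)$ tends to the vector $N_0$ defined by $N_0\cdot v=0$ and $N_0\cdot\nu=1$.

Since $q(0^+)=+\infty$, it follows that $Q(s)/q(s)\to N_0$ as $s\to0$. As $|N_0|\ge1$, \eqref{eq:acc} gives $w''\cdot N_0\ge a/2-Cf$ almost everywhere near $0$. Write $w(t)=w_1v+w_2\nu$. Two integrations and the concavity of $b$ give
\[
w_2=w(t)\cdot N_0\ge\tfrac14tb(t)-CtB(t).
\]
On the other hand, $w_1=o(t)$, so $0<t+w_1<2t$ for small $t$, and
\[
\zeta(t)-\bar\xi(t+w_1)=w_2\nu-\bar w(t+w_1).
\]
This vector is not interior to $\cC$, because $\zeta(t)\in\partial\Omega$. By \eqref{eq:push} and \eqref{eq:w}, $w_2\le\kappa|\bar w(t+w_1)|\le4\kappa tB(t)$. Hence $b(t)\le CB(t)$.
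\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cg}]
By Lemma \ref{lem:glue}, it suffices to check that $a\in L^p(0,\tau)$. If $E(\xi)<\infty$, this follows from \eqref{eq:equiv}. If $x\in\Omega$, or in case (a), it follows from Lemma \ref{lem:one}. The remaining cases are covered by Lemmas \ref{lem:work} and \ref{lem:geo}.
\end{proof}

\section{Mean field games with general initial distributions}\label{sec:mfg}

\subsection{Setting and notation}

Let $K$ be any nonempty closed subset of $\R^n$. The spaces $\cP(\Xi)$ and $\cP(\Gamma)$ of Borel probability measures carry the narrow topology. The hypotheses on the costs are those of \cite[Section 3]{AMMT}.

\begin{assumption}\label{as:mfg}
The function $\ell:\Xi\times[0,T]\to\R$ is continuous and bounded from below. The maps $F,G:\cP(\Xi)\to C^0_b(\Xi)$ are bounded and continuous. The measure $m_0\in\cP(\Xi)$ satisfies $m_0(\Xad)=1$.
\end{assumption}

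The condition on $m_0$ is necessary for almost every agent to have a finite cost. For $\mu\in\cP(\Gamma)$, set $m^\mu(t)=e_t\sharp\mu$ and $J^\mu(\xi)=I(\xi)+\Psi(\xi,\mu)$, where
\[
I(\xi)=E(\xi)+\int_0^T\ell(e_s(\xi),s)\,ds,\qquad
\Psi(\xi,\mu)=\int_0^TF[m^\mu(s)](e_s(\xi))\,ds+G[m^\mu(T)](e_T(\xi)).
\]
The measure $m^\mu(t)$ depends continuously on each of $t$ and $\mu$. Hence $J^\mu$ satisfies Assumption \ref{as:cost}, and $\Psi$ is continuous on $\Gamma\times\cP(\Gamma)$ by dominated convergence. Let $M=\sup|\Psi|<\infty$.

We denote by $u^\mu$ and $\Gamma^{\mu,\rm opt}[x,v]$ the value and the set of minimizers associated with $J^\mu$, and by $u_0$ the value associated with $I$. Thus $|u^\mu-u_0|\le M$ on $\Xad$. The optimal trajectories of finite cost form the Borel set
\[
\mathcal O^\mu=\{\xi\in\Gamma:\ J^\mu(\xi)=u^\mu(e_0(\xi))<\infty\}.
\]
Finally, $\cP_{m_0}(\Gamma)$ is the closed convex set of all $\mu\in\cP(\Gamma)$ with $e_0\sharp\mu=m_0$.

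\begin{definition}
A measure $\mu\in\cP_{m_0}(\Gamma)$ is a \emph{weak equilibrium} if $\mu(\mathcal O^\mu)=1$. It is a \emph{strong equilibrium} if
\begin{equation}\label{eq:strong}
\supp\mu\subset\bigcup_{(x,v)\in\supp m_0}\Gamma^{\mu,\rm opt}[x,v].
\end{equation}
\end{definition}

\begin{remark}\label{rem:def}
Condition \eqref{eq:strong} is \cite[Definition 3.1]{AMMT}. There, the support is taken in the subspace of trajectories with absolutely continuous velocity. Our results hold with either convention: weak equilibria are carried by this subspace, and the limit trajectories in Section \ref{sec:counter} belong to it.

If $(x,v)\notin\Xad$, all the trajectories starting from $(x,v)$ have infinite cost, so $\Gamma^{\mu,\rm opt}[x,v]=\Gamma[x,v]$, and \eqref{eq:strong} imposes nothing on them. In a bounded $C^2$ domain there are no such trajectories.
\end{remark}

\subsection{Existence of weak and strong equilibria}

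\begin{theorem}\label{th:weak}
For every nonempty closed set $K\subset\R^n$ and every $p\in(1,\infty)$, under Assumption \ref{as:mfg}, there exists a weak equilibrium.
\end{theorem}

We use two classical results. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{K}, a continuous map between Polish spaces, restricted to a Borel set, has a universally measurable right inverse on the image of that set. By the Kakutani--Fan--Glicksberg theorem \cite[Corollary 17.55]{AB}, a multivalued map from a nonempty compact convex subset of a locally convex Hausdorff space to itself has a fixed point if its graph is closed and its values are nonempty and convex.

\begin{proof}
Adding a constant to $\ell$, we may assume that $\ell\ge0$.

\medskip\noindent
\textbf{Step 1: a compact set of measures.} For $\mu\in\cP_{m_0}(\Gamma)$, let
\[
\mathcal I(\mu)=\int_\Gamma(I-u_0\circ e_0)\,d\mu\in[0,+\infty].
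\]
Since $I\ge u_0\circ e_0$, the difference $\min(I,k)-\min(u_0\circ e_0,k)$ is nondecreasing in $k$. By monotone convergence,
\[
\mathcal I(\mu)=\sup_{k>0}\Big(\int_\Gamma\min(I,k)\,d\mu-\int_\Xi\min(u_0,k)\,dm_0\Big).
\]
The last integral does not depend on $\mu$, so $\mathcal I$ is lower semicontinuous. The set $\mathcal K=\{\mu\in\cP_{m_0}(\Gamma):\mathcal I(\mu)\le2M\}$ is therefore closed and convex. For $\mu\in\mathcal K$, the complement of the compact set $\{I\le2k,\ |e_0|\le k\}$ has measure at most
\[
m_0(u_0>k)+m_0(|(x,v)|>k)+2M/k,
\]
which tends to $0$ as $k\to\infty$. By Prokhorov's theorem, $\mathcal K$ is compact.

\medskip\noindent
\textbf{Step 2: best responses.} For $\mu\in\cP(\Gamma)$, consider the convex set
\[
\mathcal R(\mu)=\{\hat\mu\in\cP_{m_0}(\Gamma):\ \hat\mu(\mathcal O^\mu)=1\}.
\]
It is nonempty, because $e_0(\mathcal O^\mu)=\Xad$ and we can push $m_0$ forward by a universally measurable right inverse of $e_0|_{\mathcal O^\mu}$. On $\mathcal O^\mu$ we have $I\le u_0\circ e_0+2M$. Hence $\mathcal R(\mu)\subset\mathcal K$, and $\mathcal K\ne\emptyset$.

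\medskip\noindent
\textbf{Step 3: the graph of $\mathcal R$ is closed.} For $\hat\mu,\mu\in\mathcal K$, set
\[
\mathcal J(\hat\mu,\mu)=\mathcal I(\hat\mu)+\int_\Gamma\Psi(\cdot,\mu)\,d\hat\mu=\int_\Gamma(J^\mu-u^\mu\circ e_0)\,d\hat\mu+\int_{\Xad}(u^\mu-u_0)\,dm_0.
\]
The second expression shows that $\mathcal R(\mu)$ is the set of minimizers of $\mathcal J(\cdot,\mu)$ in $\mathcal K$. In the first one, $\int\Psi(\cdot,\mu)\,d\hat\mu=\int\Psi\,d(\hat\mu\otimes\delta_\mu)$ is jointly continuous. Thus, if $\mu_i\to\mu$ and $\mathcal R(\mu_i)\ni\hat\mu_i\to\hat\mu$, then for all $\tilde\mu\in\mathcal K$,
\[
\mathcal J(\hat\mu,\mu)\le\liminf_{i\to\infty}\mathcal J(\hat\mu_i,\mu_i)\le\lim_{i\to\infty}\mathcal J(\tilde\mu,\mu_i)=\mathcal J(\tilde\mu,\mu).
\]
So $\hat\mu\in\mathcal R(\mu)$. Consequently $\mathcal R$ has a fixed point in $\mathcal K$, which is a weak equilibrium.
\end{proof}

\begin{theorem}\label{th:strong}
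Let $n\ge1$ and $1<p<\infty$. Under Assumptions \ref{as:geo} and \ref{as:mfg}, every weak equilibrium is strong. In particular, a strong equilibrium exists.
\end{theorem}

\begin{proof}
Let $\mu$ be a weak equilibrium, $\xi\in\supp\mu$ and $(x,v)=e_0(\xi)$. Since $e_0$ is continuous, $(x,v)\in\supp m_0$. Since $\mu(\mathcal O^\mu)=1$, $\xi$ is a limit of elements of $\mathcal O^\mu$. Then $\xi\in\Gamma^{\mu,\rm opt}[x,v]$, by Theorem \ref{th:cg} if $(x,v)\in\Xad$, and by Remark \ref{rem:def} otherwise. Existence follows from Theorem \ref{th:weak}.
\end{proof}

\begin{remark}
In an arbitrary Lipschitz domain, the same argument with point 1 of Theorem \ref{th:cg} shows that every trajectory of finite energy in the support of a weak equilibrium is optimal.
\end{remark}

\section{Lipschitz constants larger than one: a counterexample}\label{sec:counter}

\begin{theorem}\label{th:counter}
Let $n\ge3$, $L>1$, $1<p<\infty$, $T>0$, and $\ell=F=G=0$. There exist a bounded $L$-Lipschitz domain $\Omega\subset\R^n$ and a probability measure $m_0$, whose support is a compact subset of $\Xad$, for which the game in $K=\overline\Omega$ has no strong equilibrium.
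\end{theorem}

The floor of the domain has two grooves, tangent to each other at the origin. One is straight. The other follows a curve $\gamma$ of infinite energy, and we show that the optimal trajectories starting along $\gamma$ stay close to it. In this section, the letter $C$ denotes constants depending only on $p$.

\subsection{Construction of the domain}

Fix $L_0\in(1,L)$, and set
\[
K_0=\{y\in\R^n:\ y_n\ge L_0|y_2|\},\qquad e=\tfrac1{\sqrt2}(0,1,0,\dots,0,1),\qquad r=\dist(e,K_0).
\]
Because $L_0>1$, we have $0<r\le1$, and $y\cdot e\ge0$ on $K_0$. We identify $\R^2$ with the plane spanned by the orthonormal vectors $(1,0,\dots,0)$ and $e$.

\paragraph{The curve}
Let $\epsilon>0$ be a small parameter, and let $\alpha$ be a positive solution on $(0,1)$ of
\begin{equation}\label{eq:alpha}
(p-1)\,\epsilon\sin\phi\;\frac{d\alpha}{d\phi}=-\Big(1+\frac1{p'}+\epsilon\cos\phi\Big)\alpha.
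\end{equation}
It is decreasing, and $\phi^\beta\alpha(\phi)$ is smooth and positive up to $\phi=0$, where $\beta=\frac{1+1/p'+\epsilon}{(p-1)\epsilon}$. Set $\omega=1/(\beta+1)$, which tends to $0$ with $\epsilon$. We require $\omega\le1/(2p')$. For small $t>0$, define $\phi(t)$ and the planar curve $\gamma=(\gamma_1,\gamma_2)$ by
\[
t=\int_0^{\phi(t)}\frac{ds}{\alpha(s)},\qquad\gamma(0)=0,\qquad\gamma'=(\epsilon+\cos\phi,\ \sin\phi).
\]
With $a(t)=\alpha(\phi(t))$, we have $\gamma''=a(-\sin\phi,\cos\phi)$. For some $c>0$, as $t\to0$,
\begin{equation}\label{eq:asym}
\phi(t)\sim ct^\omega,\qquad a(t)\sim c\,\omega t^{\omega-1},\qquad\gamma_2(t)\sim\frac{c\,t^{1+\omega}}{1+\omega}.
\end{equation}

Let $P=j(\gamma'')=a^{p-1}(-\sin\phi,\cos\phi)$. By \eqref{eq:alpha},
\[
P'\cdot\gamma'=a^p\Big(-(p-1)\frac{\epsilon\sin\phi}\alpha\frac{d\alpha}{d\phi}-1-\epsilon\cos\phi\Big)=\frac{a^p}{p'}=\frac{|P|^{p'}}{p'}.
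\]
Differentiating, and using $j_*(P)=\gamma''$, we get $P''\cdot\gamma'=0$. The second component $P_2$ is $\phi^{-\beta(p-1)}$ times a smooth positive function of $\phi$. Applying $\frac d{dt}=\alpha\frac d{d\phi}$ twice shows that $P_2''>0$ near $0$. Similarly, $t|P'|/|P|\to(p-1)(1-\omega)$ as $t\to0$.

Choose $t_0>0$ so small that $P_2''>0$ and $2|\gamma|<1/(1+L_0)$ on $(0,t_0]$. The slope of $\gamma$ is increasing, so $\gamma([0,t_0])$ is the graph of a convex $C^1$ function $H$ with $H(0)=H'(0)=0$. We extend $H$ to $\R$ by its tangent lines at the two endpoints, and set
\[
K_1=\{y\in\R^n:\ y-H(y_1)e\in K_0\}.
\]
Then $\gamma([0,t_0])\subset K_1\subset\{y\cdot e\ge H(y_1)\}$. The last set is convex, and $P''(t)$ is an inward normal to it at $\gamma(t)$. Hence, for $0<t\le t_0$,
\begin{equation}\label{eq:normal}
P''(t)\cdot(y-\gamma(t))\ge0\quad\hbox{for all }y\in K_1,\qquad\hbox{and}\qquad\dist(\gamma(t),K_0)=r\gamma_2(t).
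\end{equation}

\paragraph{The domain}
For $\hat y=(y_1,\dots,y_{n-1})$, let
\[
h(\hat y)=\min\Big\{L_0|y_2|,\ \ \frac{H(y_1)}{\sqrt2}+L_0\Big|y_2-\frac{H(y_1)}{\sqrt2}\Big|,\ \ (1-|\hat y|)_+\Big\}.
\]
We take $t_0$, and hence $\sup|H'|$, small enough for $h$ to be $L$-Lipschitz. Let $\Omega_0$ be a smooth bounded convex domain with $\{|\hat y|<2,\ 0<y_n<2\}\subset\Omega_0\subset\{y_n>0\}$. Then
\[
\Omega=\{y\in\Omega_0:\ y_n>h(\hat y)\}
\]
is a bounded $L$-Lipschitz domain, and $K=\overline\Omega$ coincides with $K_0\cup K_1$ in the ball $\{|y|<1/(1+L_0)\}$.

\subsection{Bounds related to optimal trajectories}

Let $\tilde\gamma:[0,\infty)\to K$ be obtained from $\gamma|_{[0,t_0]}$ by a smooth nondecreasing change of time which is the identity on $[0,t_0/2]$ and is constant on $[t_0,\infty)$. The condition $\omega\le1/(2p')$ gives
\[
p(1-\omega)-1\ge\frac{p-1}2,\qquad 1+(1-\omega)(p-2)\ge\min(1,p-1).
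\]
By \eqref{eq:asym}, there is therefore $t_*\in(0,\min(T,t_0/2))$, depending on all the previous choices, such that for $0<t\le t_*$,
\begin{equation}\label{eq:four}
\begin{gathered}
\int_t^\infty|\tilde\gamma''|^p\le Ct\,a(t)^p,\qquad\int_0^ta^{2-p}\le Ct\,a(t)^{2-p},\\
t|P'(t)|\le p|P(t)|,\qquad t^2a(t)\le2\omega\gamma_2(t).
\end{gathered}
\end{equation}
The constant $C$ does not depend on $\epsilon$.

\begin{lemma}\label{lem:trap}
Let $\epsilon$ be small enough, depending only on $p$ and $r$. For $0<\delta<t_*$, let $\xi_\delta$ be an optimal trajectory starting from $(\gamma(\delta),\gamma'(\delta))$, parametrized on $[\delta,\delta+T]$, and set $z=\xi_\delta-\gamma$. Then, for all $t\in(\delta,t_*]$,
\begin{gather}
a(t)^{p-1}\int_\delta^t|z''|+\frac1p\int_t^{\delta+T}|\xi_\delta''|^p\le Ct\,a(t)^p,\label{eq:trap1}\\
|z(t)|\le\tfrac r2\gamma_2(t).\label{eq:trap2}
\end{gather}
\end{lemma}

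\begin{proof}
Note that $z(\delta)=z'(\delta)=0$. Let $t\in(\delta,t_*]$ be such that $|z|<r\gamma_2$ on $[\delta,t)$. It suffices to prove both estimates for such $t$, since \eqref{eq:trap2} then rules out a first time at which $|z|=r\gamma_2$.

On $[\delta,t)$ we have $|\xi_\delta|\le2|\gamma|$, so $\xi_\delta\in K_0\cup K_1$. By \eqref{eq:normal}, $\xi_\delta\notin K_0$ and $P''\cdot z\ge0$. Let $\Pi(s)=P(t)+(s-t)P'(t)$. Two integrations by parts, with no boundary terms, give
\[
\int_\delta^t(P-\Pi)\cdot z''=\int_\delta^tP''\cdot z\ge0.
\]
By \eqref{eq:four}, $|\Pi|\le(p+1)a(t)^{p-1}$ on $[\delta,t]$. Set $R=(p+2)a(t)^{p-1}z''/|z''|$, with $R=0$ where $z''=0$. Then
\begin{equation}\label{eq:calib}
\int_\delta^t(P+R)\cdot z''\ge a(t)^{p-1}\int_\delta^t|z''|.
\end{equation}
Since $a$ is decreasing, $|R|\le(p+2)|P|$ on $[\delta,t]$. Young's inequality, followed by Taylor's formula and homogeneity, yields
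\begin{align*}
\frac{|\xi_\delta''|^p-|\gamma''|^p}p&\ge(P+R)\cdot z''-\Big(\frac{|P+R|^{p'}-|P|^{p'}}{p'}-j_*(P)\cdot R\Big)\\
&\ge(P+R)\cdot z''-C|R|^2|P|^{p'-2}.
\end{align*}
Here $|P|^{p'-2}=a^{2-p}$, so $\int_\delta^t|R|^2|P|^{p'-2}\le Cta(t)^p$ by \eqref{eq:four}. On the other hand, $\tilde\gamma$ is a competitor for $\xi_\delta$, so
\[
\int_\delta^t\big(|\xi_\delta''|^p-|\gamma''|^p\big)+\int_t^{\delta+T}|\xi_\delta''|^p\le\int_t^\infty|\tilde\gamma''|^p\le Ct\,a(t)^p.
\]
Together with \eqref{eq:calib}, these inequalities prove \eqref{eq:trap1}. It follows that
\[
|z(t)|\le t\int_\delta^t|z''|\le Ct^2a(t)\le2C\omega\gamma_2(t).
\]
This gives \eqref{eq:trap2} as soon as $4C\omega\le r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:counter}]
Fix $\epsilon$ as in Lemma \ref{lem:trap}. For $k\ge1$, let $\delta_k=t_*/(k+1)$, and let $m_0$ give mass $2^{-k}$ to $(\gamma(\delta_k),\gamma'(\delta_k))$. These states belong to $\Xad$, thanks to $\tilde\gamma$. So does their limit $(0,v)$, where $v=(1+\epsilon,0,\dots,0)$, because an agent can brake along the $y_1$-axis, which lies in $K_0$. Hence $\supp m_0$ is a compact subset of $\Xad$.

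Suppose that $\mu$ is a strong equilibrium. For each $k$, its support contains an optimal trajectory $\xi_{\delta_k}(\delta_k+\cdot)$ starting from the $k$-th atom. Fix $t\le t_*$. For $\delta_k<t$, \eqref{eq:trap1} bounds $\xi_{\delta_k}''$ in $L^p(t,\delta_k+T)$, and shows that
\[
\int_{\delta_k}^t|\xi_{\delta_k}''|\le\phi(t)+Cta(t).
\]
The right side tends to $0$ with $t$, so the accelerations are equi-integrable. A subsequence of the trajectories therefore converges in $\Gamma$ to some $\xi\in\Gamma[0,v]$ with absolutely continuous velocity, and $\xi\in\supp\mu$.

By \eqref{eq:trap2}, $\xi(t)\cdot e\ge\gamma_2(t)/2$ for $0<t<t_*$. If $E(\xi)$ were finite, we would have $\xi(t)\cdot e=O(t^{1+1/p'})$, since $v\cdot e=0$. This is incompatible with \eqref{eq:asym}, because $\omega<1/p'$. Thus $E(\xi)=+\infty$, whereas $(0,v)\in\Xad$. So $\xi$ is not optimal, which contradicts \eqref{eq:strong}.
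\end{proof}

\begin{remark}\label{rem:cusp}
For $n=2$, the Lipschitz assumption cannot be omitted in Theorem \ref{th:strong}. Take $T=1$, $\ell=F=0$,
\[
K=\R^2\setminus\{y_1>0,\ -y_1^2/4<y_2<0\},\qquad G[m](y,v)=-\tfrac1{2p}\min\{1,4(y_2)_-\}.
\]
Let $\delta>0$. A trajectory starting from $((\delta,0),(1,0))$ can only reach $\{y_2<0\}$ by way of $\{y_1\le0\}$. The first component of its velocity must then vanish at some time, so its energy is at least $1/p$. Hence $t\mapsto(\delta+t,0)$, of cost $0$, is the only optimal trajectory. Its limit as $\delta\to0$ is not optimal, since $t\mapsto(t,-t^2/4)$ has cost $(2^{-p}-2^{-1})/p<0$. If $m_0$ has atoms at these initial states for a sequence $\delta_k\to0$, there is no strong equilibrium.
\end{remark}

\end{document}
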